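\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}

\title{\bf Entropy law for gravitational shock waves\\ on arbitrary Killing horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yoshida observed that the equation for a shock wave on a static horizon is a statement about the area of a doubly shifted bifurcation surface. We derive the general form of this relation. It holds on rotating, inhomogeneous and extremal Killing horizons, in any covariant theory of a metric, scalars and abelian gauge fields with finitely many derivatives, and it is exact in the strength of the shock. The central step is a junction condition: the energy density of a thin shock equals $-1/2\pi$ times the jump in the shape derivative of Wall's entropy. On a bifurcate horizon, the shock wave operator is therefore the Hessian of the entropy, and the two branches of the horizon carry mutually adjoint operators. The eikonal scattering matrix is $\mathcal{U}=\exp(-i\Delta S/2\pi)$ in all of these theories. As applications, we obtain the shock wave equation on any Killing horizon of Lovelock gravity, and we construct shocks on extremal horizons, where the shift of the generators must be accompanied by a dilation.
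\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational shock waves are among the few tractable examples of backreaction near a horizon~\cite{AS,DtH,Sfetsos}. They determine the horizon $S$-matrix~\cite{tHooft87,tHooft96} and, in holographic theories, the growth of out-of-time order correlators (OTOCs)~\cite{SS1,RSS,SS2}. Liu and Yoshida~\cite{LY} gave the shock wave equation a thermodynamic reading. On a static bifurcate horizon, they probed a shock $v\to v+\alpha(x)$ of energy density $P(x)$ by a second shift $u\to u+\beta(x)$. They found that, at leading order, the area of the doubly shifted surface changes by an amount proportional to $\int\beta P$. They proposed that the Wald entropy replaces the area in other theories of gravity, and that the scattering phase is proportional to the area change.

This leaves several questions open. The shifted surface has extrinsic curvatures of order $\alpha$ and $\beta$, so the known ambiguities of the Wald entropy enter at exactly the order $\alpha\beta$ of interest. Rotating and extremal horizons are not covered. Moreover, a higher-derivative field equation evaluated on a shock contains products of delta functions, so the meaning of a shock of finite strength has to be established.

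In this paper, we answer these questions together. Our main tool is a boost. A shock smoothed over a width $\epsilon$ is the boost of a smooth perturbation of size $\epsilon$. The nonlinear problem thus reduces to a linear one, and the linear problem is governed by Wall's second law~\cite{Wall}.

\subsection{Main result}

We allow any covariant Lagrangian built from the metric, the curvature, scalars, abelian field strengths and finitely many of their derivatives. Matter may be non-minimally coupled, and no coupling is assumed small. The theory determines a local covariant entropy $S$ of codimension-two surfaces, which equals the Wald entropy on a bifurcation surface.

Let $u=0$ be a Killing horizon with affine parameter $v$, transverse null direction $\partial_u$, and metric $h_{ij}$ on its cuts. It may be degenerate,\footnote{In that case we assume that $\iota_{\partial_v}F$ pulls back to zero on the horizon, which for a Maxwell field is the constancy of the electric potential. On a bifurcate horizon this is automatic.} and no other symmetry is required. Define the entropy expansion of a cut by
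\begin{align}
\Theta(x)=\frac{1}{\sqrt h}\frac{\delta S}{\delta u(x)}.
\end{align}
Take two solutions with the same boost-invariant data on the horizon, and join them smoothly across a layer of width $\epsilon$. We show that, as $\epsilon\to0$, the only source needed is $T=P(x)\delta(u)du^2$, where
\begin{align}
P=-\frac{1}{2\pi}\big(\Theta^+-\Theta^-\big). \label{eq:main1}
\end{align}
Here $+$ and $-$ label the future and past sides.

Now join a solution to itself with the shift $v\to v+\alpha(x)$. Let $S(\beta,\alpha)$ be the entropy of the surface $u=\beta(x)$, $v=\alpha(x)$ in the original solution. Then $P=\D\alpha$ for a linear differential operator $\D$, and
\begin{align}
\frac{d}{dt}\Big(S(t\beta,\alpha)-S(t\beta,0)\Big)\Big|_{t=0}=-2\pi\int\sqrt h\,\beta P \label{eq:main2}
\end{align}
for every $\beta$ and every finite $\alpha$. If $u=v=0$ is a bifurcation surface, this gives
\begin{align}
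S(\beta,\alpha)-S(0,0)=-2\pi\int\sqrt h\,\beta\,\D\alpha+O(\alpha^2\beta^2), \label{eq:main3}
\end{align}
and a shock on the other branch $v=0$ obeys $\D^\dagger\beta=P'$. In the eikonal approximation, the scattering matrix of the two shocks is
\begin{align}
\mathcal U=\exp\Big(-\frac{i}{2\pi}\Delta S\Big),
\end{align}
where $\Delta S$ is the bilinear term in Eq.~\eqref{eq:main3}.

On an extremal horizon $\D$ annihilates constants. Under a condition which holds in Einstein gravity, no pure shift then supports positive energy. Eq.~\eqref{eq:main1} also covers the gluing $v\to cv+\alpha(x)$, and we solve for $c$ in terms of the source.

\subsection{Relation to previous works}

The idea of probing one null shift by the other is due to Liu and Yoshida~\cite{LY}, who credit BenTov and Kitaev for the sourceless Schwarzschild case. The strongest results we know for general theories concern the butterfly velocity. Mezei and Stanford~\cite{MS} found that shock waves and entanglement wedges give the same velocity in four-derivative gravity. Dong, Wang, Weng and Wu~\cite{DWWW} proved this for static planar black holes in $f(\text{Riemann})$ gravity and gave evidence that it holds in all theories. They also showed that the shock wave equation on these backgrounds is exactly linear in general theories. Chua, Hartman and Weng~\cite{CHW} extended the equality by a replica argument. They treat static planar black holes with perturbative higher-derivative couplings and minimally coupled matter, and they assume that a pole-skipping mode of the usual form exists. A canonical account for Einstein gravity was given in~\cite{DWW}. Eq.~\eqref{eq:main3} identifies the two operators themselves, with their normalization, and it needs none of these assumptions.

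In Einstein gravity, Eq.~\eqref{eq:main1} is a case of the Barrab\`es-Israel condition~\cite{BI}, and general regluings of a horizon were studied in~\cite{BO}. Rotating shocks were obtained in~\cite{BS,BD,Amano}, and shocks were related to shape derivatives of the area in~\cite{BCRS}. Junction conditions beyond Einstein gravity have been studied by distributional methods~\cite{Senovilla}, for $f(R)$ gravity~\cite{Qi}, and for spherical null shells in Lovelock and quasi-topological theories, where the treatment of products of distributions affects the answer~\cite{DKS,BCHMV}. On a Killing horizon we find a limit which exists in every theory of our class and is independent of the smoothing function.

The entropy $S$ and its linearized focusing law are not new. They are due to Wall~\cite{Wall}, building on the boost-weight analysis of Iyer and Wald~\cite{IW}. See~\cite{BDDKPR,HKR,HWZ} for complete constructions and gauge invariance, and~\cite{BDK,WY} for vector fields. We include a short derivation because we need a manifestly covariant off-shell version on arbitrary cuts.

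Our treatment is classical, and Eqs.~\eqref{eq:main1}--\eqref{eq:main3} are derived in full. Only section~\ref{sec:scatter} uses further physical input, namely the eikonal approximation and the replica trick.

\subsection{Organization}

In section~\ref{sec:review}, we review null coordinates and boost weight. In section~\ref{sec:entropy}, we construct the entropy. In section~\ref{sec:junction}, we derive the junction condition, and in section~\ref{sec:thermo} the thermodynamic relation. Sections~\ref{sec:lovelock} and~\ref{sec:extremal} apply these results to Lovelock gravity and to extremal horizons. In section~\ref{sec:scatter}, we discuss scattering and the butterfly velocity. Section~\ref{sec:outlook} lists open problems.

\section{Review of null coordinates and boost weight}\label{sec:review}

In this section, we fix the coordinates and record the consequences of boost covariance that will be used later.

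\subsection{Gaussian null coordinates}

The fields $\Phi$ are the metric $g$, scalars $\phi$, and abelian form potentials $A$ of any degree. The Lagrangian is a smooth covariant function of $g$, the Riemann tensor, $\phi$, $F=dA$, and finitely many of their covariant derivatives. We write the variation of the action as
\begin{align}
\delta I=-\frac12\int\sqrt{-g}\,E^{\mu\nu}\delta g_{\mu\nu}+(\text{matter equations}),
\end{align}
so that an external source enters as $E_{\mu\nu}=T_{\mu\nu}$. In vacuum Einstein gravity, $E_{\mu\nu}=G_{\mu\nu}/8\pi G_N$.

Let $\Sigma$ be a closed spacelike $(d-2)$-surface\footnote{The field equations we derive are local. They hold for noncompact $\Sigma$ as well, with shape variations taken to have compact support.} with future null normals $n$ and $\ell$, where $n\cdot\ell=-1$. Let $\Hh$ and $\Hh'$ be the null hypersurfaces generated by $\ell$ and $n$. Let $v$ be the affine parameter on $\Hh$, and let $u$ be the affine parameter of the transverse null geodesics orthogonal to its cuts. After a gauge transformation which is trivial on $\Sigma$, we have
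\begin{equation}
\begin{split}
ds^2&=-2dv\,\big(du+u\,\omega_i dx^i+u^2f\,dv\big)+h_{ij}dx^idx^j,\\
A&=A_\parallel+u\,dv\wedge B,
\end{split}\label{eq:chart}
\end{equation}
where $A_\parallel$ and $B$ have legs only along $x^i$.\footnote{With magnetic flux, $A_\parallel$ is defined patchwise, with transition functions depending only on $x$. The differences and variations of $A$ that we use are globally defined.} We denote the unconstrained functions $(f,\omega,h,\phi,A_\parallel,B)$ collectively by $q$. For every $q$, the surface $\Hh'=\{v=0\}$ is null with affine parameter $u$. Exchanging the roles of $u$ and $v$ gives the \emph{mirror chart}, which is adapted to $\Hh'$.

\subsection{Boost weight}

The boost $b_\lambda(u,v,x)=(\lambda u,v/\lambda,x)$ preserves the form~\eqref{eq:chart} and acts by $q\to q\circ b_\lambda$. A local quantity $X$ has weight $w$ if
\begin{align}
X[q\circ b_\lambda]=\lambda^w\,X[q]\circ b_\lambda. \label{eq:weight}
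\end{align}
The derivatives $\partial_u^p\partial_v^m q$ and their $x$-derivatives, which we call \emph{jets}, have weight $p-m$. The weight of a covariant tensor component is its number of $u$ indices minus its number of $v$ indices.

We will repeatedly use the following \emph{weight rule}. Let $X(y)$ be a smooth function of finitely many variables of integer weights $w_a\ge0$, with $X(\lambda^{w_a}y_a)=\lambda^wX(y)$. If $w<0$, then $X=0$. If $w\geq0$, then $X$ is a polynomial of weight $w$ in the variables of positive weight. Both statements follow by Taylor expanding the left-hand side at $\lambda=0$. The rule also holds with all signs reversed.

The charts used in this paper are related by solving geodesic equations. Hence the jets in one chart are smooth homogeneous functions of the jets in another, and the weight rule applies to changes of chart.

\subsection{Horizon translation}\label{sec:translation}

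We call $\Hh$ \emph{quiet} if all jets of negative weight vanish on it. Its jets of weight $w\ge0$ are then polynomials in $v$ of degree at most $w$. Likewise, $\Hh'$ is quiet if all jets of positive weight in the mirror chart vanish on it.

Killing horizons are quiet. If $\Sigma$ is a bifurcation surface, the symmetry is $b_\lambda$ and $q=q(uv,x)$ in either chart, so both $\Hh$ and $\Hh'$ are quiet. If $\Hh$ is degenerate, we take $\ell$ to be the Killing vector, and then $q=q(u,x)$.

Let $\Hh$ be quiet, and build a new chart from the cut $v=\alpha(x)$ and the affine parameter $(v-\alpha)/c(x)$, with $c>0$. The new jets on this cut are homogeneous functions of the old jets on $\Sigma$ and of $\alpha$, $c$ and their derivatives. Here $\alpha$ has weight $1$ and $c$ has weight $0$, so no variable has negative weight. The weight rule gives three facts.
\begin{enumerate}
\item[(a)] Quietness does not depend on the cut or on the affine parameter.
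\item[(b)] For constant $c$, the jets of weight zero are the same in the two charts.
\item[(c)] For $c=1$, a quantity of weight one changes by a linear differential operator acting on $\alpha$. The coefficients depend only on the jets of weight zero.
\end{enumerate}

\section{Entropy functional}\label{sec:entropy}

In this section, we construct $S$ and derive its focusing law. No field equation is imposed.

\subsection{Linear response}

Consider a configuration $\Psi$ in which $\Hh'$ is quiet. Perturb it while holding $\Sigma$, $n$ and $\ell$ fixed, and let $\psi=\delta q$ be the perturbation in the mirror chart. On $\Hh'$ we have
\begin{align}
\delta\big(\sqrt h\,E_{uu}\big)=\sum_{p,m}Z_{pm}\,\partial_u^p\partial_v^m\psi,
\end{align}
where $Z_{pm}$ is a differential operator in $x$ whose coefficients have weight $2-p+m$. Quantities of positive weight vanish on $\Hh'$. Hence $\partial_u^jZ_{pm}=0$ for $j\ge p-1$, and so $\partial_u^p(uZ_{pm})=0$. If $\psi$ vanishes at large $u$, integration by parts therefore leaves only a boundary term:
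\begin{equation}
\begin{split}
\Rr(\Psi)[\psi]&\equiv-2\pi\int_\Sigma d^{d-2}x\int_0^\infty du\;u\,\delta\big(\sqrt h\,E_{uu}\big)\\
&=2\pi\int_\Sigma d^{d-2}x\sum_{p,m}\sum_{j=1}^{p-1}(-1)^{j}\,j\,\big(\partial_u^{j-1}Z_{pm}\big)\,\partial_u^{p-1-j}\partial_v^m\psi.
\end{split}\label{eq:response}
\end{equation}
The second line involves only finitely many jets at $\Sigma$. We use it to define $\Rr(\Psi)[\psi]$ for any $\psi$, and for any $\Psi$ with no jets of positive weight at $\Sigma$.

The result does not depend on the normalization of $n$. To see this, realize the given jets, to any required order, by a $q$ polynomial in $u,v$ for which $\Hh'$ is quiet, and by a $\psi$ vanishing at large $u$. Under $u\to u/c(x)$ the surface stays quiet, by (a). The perturbation still vanishes at large $u$, since the new mirror chart is built locally from $\Hh'$. Finally, the first line of Eq.~\eqref{eq:response} is invariant under this rescaling.

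\subsection{Relation to the Wald entropy}

Suppose that both the background $\Phi_0$ and the perturbation $\psi_0$ are invariant under $\xi=u\partial_u-v\partial_v$. Off shell, the Noether current is $\mathbf J_\xi=d\mathbf Q_\xi+\mathbf C_\xi$, where $\mathbf C_\xi$ is linear in $\xi$ and in the field equations~\cite{IW,SW}. Varying around a $\xi$-invariant background gives the standard identity
\begin{align}
d\big(\delta\mathbf Q_\xi-\xi\cdot\boldsymbol\vartheta\big)=-\delta\mathbf C_\xi-\xi\cdot(\mathbf E\,\delta\Phi),
\end{align}
where $\delta\mathbf L=\mathbf E\,\delta\Phi+d\boldsymbol\vartheta$. We apply it to $\psi_0$ multiplied by a cutoff at large $u$, and integrate over the part $u>0$ of $\Hh'$.

The last term drops out because $\xi$ is tangent to $\Hh'$. The pullback of $\mathbf C_\xi$ is $uE_{uu}\sqrt h\,du\,d^{d-2}x$ up to orientation, since its remaining terms contain $\xi\cdot A$, which vanishes there. At $\Sigma$ we have $\xi=0$. Near $\Sigma$, the vector $\xi$ is a boost symmetry of $\Phi_0+t\psi_0$ for all $t$, so $2\pi\int_\Sigma\mathbf Q_\xi$ is the Wald entropy for all $t$~\cite{Wald,IW}. Hence
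\begin{align}
\Rr(\Phi_0)[\psi_0]=\delta S_{\rm Wald}. \label{eq:wald}
\end{align}
The overall sign is the same in all theories. In Einstein gravity it follows from the Raychaudhuri equation $\partial_u^2\delta\sqrt h=-8\pi G_N\sqrt h\,\delta E_{uu}$.

\subsection{Focusing law}

Now let $\Phi$ and $\Sigma$ be arbitrary. Use the coordinates $(u,v,x)\mapsto\exp_x(un+v\ell)$, in which the action of $b_\lambda$ is independent of the normalization of $n$. Split the Taylor series of $\Phi$ at $\Sigma$ into parts of negative, zero and positive weight, $\Phi=\Phi_-+\Phi_0+\Phi_+$. We define
\begin{align}
\boxed{\ S[\Sigma;\Phi]\equiv S_{\rm Wald}[\Phi_0]+\Rr(\Phi_0+\Phi_-)[\Phi_+].\ } \label{eq:S}
\end{align}
This functional is local and covariant, and it reduces to $S_{\rm Wald}$ on a bifurcation surface. The first term is the Iyer-Wald entropy, and the second is Wall's correction.

Let us vary it around a background $\Psi$ in which $\Hh'$ is quiet. There $\Phi_+=0$ by the weight rule. Splitting the perturbation in the same way, we obtain
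\begin{align}
\delta S=\delta S_{\rm Wald}[\psi_0]+\Rr(\Psi)[\psi_+].
\end{align}
Since $\Rr$ is boost invariant, we may act with $b_\lambda$ on both of its arguments and send $\lambda\to\infty$. This gives
\begin{align}
\Rr(\Psi)[\psi_0+\psi_-]=\Rr(\Phi_0)[\psi_0]=\delta S_{\rm Wald}[\psi_0],
\end{align}
where we used Eq.~\eqref{eq:wald}. Therefore $\delta S=\Rr(\Psi)[\psi]$ for every perturbation.

By (a), the same holds on every cut $u=\beta(x)$ of $\Hh'$. For a perturbation in the mirror chart which vanishes at large $u$, we thus have
\begin{align}
\delta S[\beta]=-2\pi\int_\Sigma\sqrt h\int_{\beta(x)}^\infty du\,\big(u-\beta(x)\big)\,\delta E_{uu}.
\end{align}
Taking the functional derivative in $\beta(x)$ gives $\delta\Theta(u)=2\pi\int_u^\infty\delta E_{uu}$. Hence
\begin{align}
\boxed{\ \partial_u\,\delta\Theta=-2\pi\,\delta E_{uu}\quad\text{on a quiet }\Hh'.\ } \label{eq:focus}
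\end{align}
Both sides are local, so the condition at large $u$ can be dropped. Both are also covariant, so Eq.~\eqref{eq:focus} holds in any gauge in which $\Hh'$ stays null with affine parameter $u$.

From here on we use only locality, covariance and Eq.~\eqref{eq:focus}. Any other functional with these three properties may be substituted for $S$.

\section{Junction condition}\label{sec:junction}

In this section, we derive Eq.~\eqref{eq:main1} from the full nonlinear field equations.

\subsection{Smooth layer}

Let $q^+$ and $q^-$ be two source-free solutions, each defined near $u=0$ in a chart~\eqref{eq:chart}. Assume that $\Hh$ is quiet in both, and that their jets of weight zero agree on $\Hh$. Choose any smooth $\eta(s)$ with $\eta=0$ for $s\le-1$ and $\eta=1$ for $s\ge1$, and set
\begin{align}
q^\epsilon=q^-+\eta(u/\epsilon)\,(q^+-q^-).
\end{align}
This smooth configuration solves the source-free equations for $|u|\ge\epsilon$. We will compute the sources that it requires inside the layer.

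Fix $v_0$, and collect the jets of weight zero and one at the cut $v=v_0$ into
\begin{equation}
\begin{split}
\bar q&=\sum_p\frac{(uv)^p}{p!\,p!}\,\partial_u^p\partial_v^pq^\pm(0,v_0,x),\\
k^\pm&=\sum_p\frac{u^{p+1}v^p}{(p+1)!\,p!}\,\partial_u^{p+1}\partial_v^pq^\pm(0,v_0,x).
\end{split}
\end{equation}
The sums are truncated at a high finite order. The configuration $\bar q$ is boost invariant, and it depends neither on the sign nor on $v_0$. The difference $k=k^+-k^-$ is also independent of $v_0$, because $\partial_v$ turns jets of weight one into jets of weight zero.

\subsection{Boosted frame}

Taylor expansion in $u$ gives
\begin{equation}
\begin{split}
\epsilon^{p-m}\,\partial_u^p\partial_v^mq^\pm(\epsilon s,v_0)
&=\sum_{j}\epsilon^{p+j-m}\frac{s^j}{j!}\,\partial_u^{p+j}\partial_v^mq^\pm(0,v_0)+O(\epsilon^2)\\
&=\partial_u^p\partial_v^m\big(\bar q+\epsilon k^\pm\big)(s,0)+O(\epsilon^2),
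\end{split}
\end{equation}
where the sum runs over $p+j-m\le1$. The negative powers of $\epsilon$ are absent precisely because $\Hh$ is quiet. It follows that the boosted field $q^\epsilon(\epsilon u,v_0+v/\epsilon,x)$ has, at the point $(s,0)$, the jets of
\begin{align}
\bar q+\epsilon\big(k^-+\eta(u)\,k\big)+O(\epsilon^2).
\end{align}
By Eq.~\eqref{eq:weight}, any local quantity of weight $w$ then satisfies
\begin{align}
X[q^\epsilon](\epsilon s,v_0)=\epsilon^{-w}\Big(X[\bar q]+\epsilon\,\delta X[k^-+\eta k]+O(\epsilon^2)\Big)(s,0). \label{eq:scaling}
\end{align}
Here $\delta X$ is the linearization around $\bar q$. The remainder is uniform for bounded $s$ and on compact subsets of $\Hh$. It is also smooth in any parameter on which $q^\pm$ depend smoothly.

Take $X$ to be a covariant component of a field equation. The cases $\eta\equiv0$ and $\eta\equiv1$ of Eq.~\eqref{eq:scaling} describe the solutions $q^\mp$, so $X[\bar q]$ and $\delta X[k^\pm]$ vanish on $v=0$. Therefore
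\begin{align}
X[q^\epsilon](\epsilon s,v_0)=\epsilon^{1-w}\,\delta X[\eta k](s,0)+O(\epsilon^{2-w}).
\end{align}
The only component of weight two is $E_{uu}$. All other components have $w\le1$, including those of the matter equations, which are scalars or forms. They stay bounded in a layer of width $2\epsilon$, and so they tend to zero as distributions. For the remaining component we find
\begin{align}
E_{uu}[q^\epsilon]\ \to\ P(x)\,\delta(u),\qquad P=\int_{-1}^{1}ds\;\delta E_{uu}[\eta k](s,0). \label{eq:P}
\end{align}

\subsection{Jump of the entropy expansion}

In the boost-invariant background $\bar q$, the surface $v=0$ is quiet. The perturbation $\eta k$ keeps it null with affine parameter $u$, so Eq.~\eqref{eq:focus} applies. Since $\eta k$ vanishes near $u=-2$ and equals $k$ near $u=2$, we obtain
\begin{align}
-2\pi P=\delta\Theta[k^+](2,0)-\delta\Theta[k^-](2,0).
\end{align}
Now apply Eq.~\eqref{eq:scaling} to $X=\Theta$, which has weight one, with $\eta\equiv1$ or $\eta\equiv0$. On $v=0$ we have $\Theta[\bar q]=0$, and the limit $\epsilon\to0$ gives $\delta\Theta[k^\pm](s,0)=\Theta^\pm(0,v_0)$. Hence
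\begin{align}
\boxed{\ P=-\frac1{2\pi}\big(\Theta^+-\Theta^-\big).\ } \label{eq:junction}
\end{align}
The answer is independent of $\eta$ and of $v_0$. We have not assumed that $q^+-q^-$ is small.

\section{Thermodynamics of the shock wave}\label{sec:thermo}

In this section, we specialize the junction condition to a solution which is glued to itself.

\subsection{Thermodynamic relation}

Let $q^-$ be a solution with a quiet $\Hh$. Let $q^+$ be the same solution in the chart built from the cut $v=\alpha(x)$ and the affine parameter $(v-\alpha)/c$, with $c>0$ constant. A ray reaching the layer at $v$ then leaves it at $cv+\alpha(x)$. By (b) of section~\ref{sec:translation}, the junction condition applies.

Let $\Theta[\alpha]$ be the entropy expansion of the cut $v=\alpha(x)$, with its transverse normal normalized against $\partial_v$, and let $\Theta_0=\Theta[0]$. By (c),
\begin{align}
\Theta[\alpha]=\Theta_0-2\pi\D\alpha \label{eq:D}
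\end{align}
holds exactly, for a linear differential operator $\D$. The dilation multiplies $\ell$ by $c$ and $n$ by $1/c$. Thus $\Theta^+=\Theta[\alpha]/c$ and $\Theta^-=\Theta_0$, and Eq.~\eqref{eq:junction} becomes
\begin{align}
\boxed{\ \D\alpha=cP+\frac{1-c}{2\pi}\,\Theta_0.\ } \label{eq:shock}
\end{align}
For a pure shift, $c=1$, this is the shock wave equation $\D\alpha=P$.

Next, displace the cut $v=\alpha(x)$ by $t\beta\,\partial_u$. The vector $\partial_u$ differs from the transverse null normal of the cut by a vector tangent to $\Hh$. Displacements within $\Hh$ do not change $S$, since the shape derivative along $\ell$ has weight $-1$. Hence $\frac{d}{dt}S(t\beta,\alpha)|_{t=0}=\int\sqrt h\,\beta\,\Theta[\alpha]$. Together with Eq.~\eqref{eq:D} and $\D\alpha=P$, this proves Eq.~\eqref{eq:main2}.

If $\Sigma$ is a bifurcation surface, then $S(\lambda\beta,\alpha/\lambda)=S(\beta,\alpha)$. The Taylor series of $S$ then contains only terms of equal order in $\alpha$ and $\beta$, and we arrive at
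\begin{align}
\boxed{\ S(\beta,\alpha)-S(0,0)=-2\pi\int_\Sigma\sqrt h\,\beta\,\D\alpha+O(\alpha^2\beta^2).\ } \label{eq:hessian}
\end{align}

\subsection{The second horizon}\label{sec:second}

Let $\Sigma$ be a bifurcation surface. Exchanging $u$ and $v$, we obtain an equation $\D'\beta=P'$ for a shock on $\Hh'$. The definition~\eqref{eq:S} does not treat $n$ and $\ell$ symmetrically, so the relation of $\D'$ to $\D$ requires an argument.

Linearize the layer in $\alpha$ at $c=1$, and let $\epsilon\to0$. The metric perturbation becomes $\theta(u)\mathcal L_\zeta g$, where $\theta$ is the step function, $\zeta$ generates the change of chart, and $\zeta=\alpha\,\partial_v$ on $\Hh$. Since $\zeta_\mu dx^\mu=-\alpha\,du$ there,
\begin{align}
\theta(u)\mathcal L_\zeta g=\mathcal L_{\theta\zeta}\,g+\delta_\alpha g,\qquad \delta_\alpha g\equiv2\alpha(x)\,\delta(u)\,du^2.
\end{align}
The matter perturbations reduce to the same diffeomorphism $\theta\zeta$. This is immediate for scalars. For a form, both $\delta A$ and $\zeta\cdot F$ pull back to zero on $\Hh$, so $\delta A=\zeta\cdot F+d\Lambda$ with $\Lambda$ also pulling back to zero. Then $\theta\,\delta A=(\theta\zeta)\cdot F+d(\theta\Lambda)$.

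Gauge transformations solve the linearized equations. Differentiating Eq.~\eqref{eq:P} in the amplitude of $\alpha$ therefore gives
\begin{align}
\delta E[\delta_\alpha g]=(\D\alpha)\,\delta(u)\,du^2.
\end{align}
In the same way, $\delta_\beta g\equiv2\beta\,\delta(v)\,dv^2$ satisfies $\delta E[\delta_\beta g]=(\D'\beta)\,\delta(v)\,dv^2$.

These two distributions meet transversally, and only on the compact surface $\Sigma$. The second variation of the action on them is thus well defined and symmetric, as one sees by smoothing each delta function. Evaluating it in the two orders gives
\begin{align}
\delta^2I(\delta_\alpha g,\delta_\beta g)=-\int_\Sigma\sqrt h\,\beta\,\D\alpha=-\int_\Sigma\sqrt h\,\alpha\,\D'\beta. \label{eq:second}
\end{align}
Hence
\begin{align}
\boxed{\ \D'=\D^\dagger.\ }
\end{align}
The single bilinear form in Eq.~\eqref{eq:hessian} therefore generates both shock wave equations. An instance of this adjointness appears for Myers-Perry-AdS$_5$ black holes in Einstein gravity~\cite{Amano}, where the two operators differ by the sign of the derivatives along the rotation angles.

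\section{Lovelock gravity}\label{sec:lovelock}

In this section, we evaluate $\D$ on an arbitrary Killing horizon of Lovelock gravity with minimally coupled two-derivative matter.

\subsection{Shock wave operator}

The Jacobson-Myers entropy~\cite{JM} depends only on the induced metric. We write its variation as
\begin{align}
\delta S_{\rm JM}=\frac12\int\sqrt h\,\sigma^{ij}\delta h_{ij},\qquad\nabla_i\sigma^{ij}=0.
\end{align}
For the Gauss-Bonnet Lagrangian $(R-2\Lambda+\gamma\,\mathcal X_{\rm GB})/16\pi G_N$, we have $\sigma^{ij}=(h^{ij}-4\gamma\,\mathcal G^{ij})/4G_N$, where $\mathcal G^{ij}$ is the Einstein tensor of $h$.

This functional obeys Eq.~\eqref{eq:focus}, as is known from~\cite{KPS,Wall}. Indeed, by antisymmetry, each term of $E_{uu}$ either has two factors of positive weight or is $R_{uiuj}$ times a polynomial in $R_{ijkl}$. On a quiet $\Hh'$, the components $R_{ijkl}$ are intrinsic and $\delta R_{uiuj}=-\frac12\partial_u^2\delta h_{ij}$. Comparison with Eq.~\eqref{eq:wald} fixes the coefficient to be $\delta E_{uu}=-\sigma^{ij}\partial_u^2\delta h_{ij}/4\pi$, which is the focusing law. We may therefore use $S_{\rm JM}$.

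To first order in $\beta$, Eq.~\eqref{eq:chart} gives the change in the induced metric of the surface $(\beta,\alpha)$:
\begin{align}
\delta h_{ij}=\beta\,\partial_uh_{ij}+\alpha\beta\,\partial_u\partial_vh_{ij}-2\,\partial_{(i}\alpha\,\big(\partial_{j)}\beta+\omega_{j)}\beta\big).
\end{align}
All coefficients are evaluated on $\Sigma$. Integrating by parts, we find $\Theta_0=\frac12\sigma^{ij}\partial_uh_{ij}$ and
\begin{align}
\boxed{\ \D=\frac{\sigma^{ij}}{2\pi}\Big(-\nabla_i\nabla_j+\omega_i\nabla_j-\frac12\partial_u\partial_vh_{ij}\Big).\ } \label{eq:lovelock}
\end{align}
Rotation enters through the drift term $\omega_i\nabla_j$, which is the only term that can fail to be self-adjoint. In Einstein gravity, $\D$ is a multiple of the stability operator of marginally trapped surfaces in a null direction~\cite{AMS}.

As a check, take a static Gauss-Bonnet horizon with $\omega=0$ and constant sectional curvature $K$. Then $\sigma^{ij}=[1+2\gamma(d-3)(d-4)K]\,h^{ij}/4G_N$, and Eq.~\eqref{eq:lovelock} reproduces the equation found in~\cite{LY}.

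\subsection{Failure of the Wald functional}

In general, $S$ cannot be replaced by Wald's expression evaluated on the shifted surface. The same failure is familiar for holographic entanglement entropy~\cite{HMS}. Consider a four-dimensional Schwarzschild black hole of radius $r_0$, for which $r=r_0-uv/2r_0$ in the chart~\eqref{eq:chart}. The Gauss-Bonnet term does not affect the field equations in four dimensions, so $\D$ is independent of $\gamma$. On a round sphere, however, Wald's expression is
\begin{align}
\frac1{4G_N}\int\sqrt h\,\big(1+2\gamma\,h^{ik}h^{jl}R_{ijkl}\big)=\frac{\pi r^2}{G_N}+\frac{4\pi\gamma r_0}{G_Nr}.
\end{align}
For constant $\alpha$ and $\beta$, the last term contributes $2\pi\gamma\alpha\beta/G_Nr_0^2$, which would give a wrong operator. The Gauss-Bonnet calculation in~\cite{LY} in effect varies the intrinsic curvature, and so its result is unaffected.

This example also shows that the remainder in Eq.~\eqref{eq:hessian} is really present, since $r^2$ contains a term in $\alpha^2\beta^2$.

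\section{Extremal horizons}\label{sec:extremal}

In this section, we solve Eq.~\eqref{eq:shock} on a degenerate horizon with closed connected cuts.

A constant shift of $v$ is now an isometry, so $\D1=0$ in every theory. Suppose that the kernel of $\D$ consists of the constants, and that its range consists of the functions orthogonal to some $\Gamma>0$. This holds for Eq.~\eqref{eq:lovelock} whenever $\sigma^{ij}$ is positive definite, and in particular in Einstein gravity. The reason is that $\D$ is then second-order elliptic with no zeroth-order term, so the maximum principle and the Krein-Rutman theorem apply (see~\cite{AMS}).

A pure shift would require $\int\sqrt h\,\Gamma P=0$, which excludes every nonzero $P\ge0$. The dilation removes this obstruction. Assume that $\int\sqrt h\,\Gamma\Theta_0<0$, so that the entropy decreases toward the interior on average. Then Eq.~\eqref{eq:shock} is solvable if and only if
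\begin{align}
\boxed{\ \frac1c=1+\frac{2\pi\int\sqrt h\,\Gamma P}{\big|\int\sqrt h\,\Gamma\,\Theta_0\big|}.\ }
\end{align}
Every smooth $P\geq0$ thus determines a unique $c\in(0,1]$ and a profile $\alpha$ which is unique up to a constant. In Einstein gravity these gluings belong to the general family of~\cite{BI,BO}.

Consider the extremal Kerr-Newman black hole, cut at constant advanced time. Let $z$ be the cosine of the polar angle, and let $\rho^2=r_0^2+a^2z^2$. On the horizon, the area element grows at the rate $\partial_r\log\sqrt h=2r_0/(r_0^2+a^2)$, and $\partial_r\cdot\ell=\rho^2/(r_0^2+a^2)$. Hence $\Theta_0=-r_0/2G_N\rho^2$. The near-horizon metric~\cite{KL} has $\omega=-d\log\rho^2+\omega_\varphi(z)\,d\varphi$. Since $\D^\dagger\Gamma\propto\nabla^i(\nabla_i\Gamma+\omega_i\Gamma)$, we find $\Gamma=\rho^2$ and
\begin{align}
\frac1c=1+\frac{G_N}{r_0(r_0^2+a^2)}\int\sqrt h\,\rho^2P.
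\end{align}
For $a=0$, let the source concentrate at $z=1$ with total momentum $P_{\rm tot}$. Eq.~\eqref{eq:shock} then gives the gluing
\begin{align}
v\ \to\ \frac{v-2G_NP_{\rm tot}\log(1-z)}{1+G_NP_{\rm tot}/r_0}+\text{const}.
\end{align}

\section{Scattering and the butterfly velocity}\label{sec:scatter}

In this section, we return to a bifurcate horizon and discuss two consequences of Eq.~\eqref{eq:hessian}.

\subsection{Scattering matrix}

Consider minimally coupled sources $T=P\,\delta(u)\,du^2+P'\delta(v)\,dv^2$, and assume that $\D$ is invertible. In the eikonal approximation, the scattering phase is the on-shell value of the quadratic action, including the coupling $\frac12\int\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$~\cite{KO,SS2}. By section~\ref{sec:second}, the linearized solution has the form $\delta_\alpha g+\delta_\beta g$. The self-contraction of each shock vanishes because its polarization is null. Eq.~\eqref{eq:second} then gives
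\begin{align}
I_{\rm shock}=\frac{\Delta S}{2\pi}+\int\sqrt h\,\big(\beta P+\alpha P'\big),\qquad\Delta S=-2\pi\int\sqrt h\,\beta\,\D\alpha.
\end{align}
Its stationary point is $\D\alpha=P$, $\D^\dagger\beta=P'$. There, each of the two source terms equals $-\Delta S/2\pi$, and so
\begin{align}
\boxed{\ \mathcal U=\exp\Big(i\int\sqrt h\,P'\,\D^{-1}P\Big)=\exp\Big(-\frac{i}{2\pi}\Delta S\Big).\ }
\end{align}
This fixes the factor left open in~\cite{LY} and shows that it is the same in all theories. In four-dimensional flat space, $\D=-\nabla^2/8\pi G_N$, and point particles of momenta $p$ and $p'$ at impact parameter $b$ acquire the phase $-4G_Npp'\log b$, in agreement with~\cite{tHooft87}.

\subsection{Butterfly velocity}

By Eq.~\eqref{eq:hessian}, the linearized equations for a surface near $\Sigma$ to extremize $S$ are $\D\alpha=0$ and $\D^\dagger\beta=0$. These are exactly the source-free shock wave equations. On a planar horizon, the exponents which define the shock wave and entanglement wedge velocities~\cite{MS} are therefore roots of the same polynomial, provided that the wedge is found by extremizing $S$.

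For $f(\text{Riemann})$ gravity this proviso is known to hold, because Wall's entropy agrees with the holographic functional~\cite{Dong,Camps} through second order in the extrinsic curvature~\cite{Wall}. For other theories we can support it only at the level of the replica trick. On a boost-invariant background, a perturbation $u^w k(uv,x)$ produces $\delta\Theta=u^{w-1}\tau(w)$ on $\Hh'$, where $\tau$ is polynomial in $w$. Eq.~\eqref{eq:focus} gives
\begin{align}
\delta E_{uu}=-\frac{w-1}{2\pi}\,u^{w-2}\,\tau(w).
\end{align}
In a smooth $\mathbb Z_N$-symmetric replica geometry, the lowest positive weight is $w=N$, so the field equation requires $\tau(N)=0$. The usual continuation $N\to1$~\cite{LM} yields $\tau(1)=0$, which is $\Theta=0$. This argument, which is close in spirit to~\cite{CHW}, assumes that the continuation is valid. None of our other results depends on it.

\section{Outlook}\label{sec:outlook}

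We have shown that the energy of a shock on a Killing horizon is the jump of the entropy expansion. The thermodynamic relation, the adjointness of the two shock wave operators and the scattering phase all follow from this condition.

Our class of theories leaves out Chern-Simons couplings and charged or non-abelian matter. It also leaves out additional fields of spin two or higher, whose equations have components of weight at least two and may require sources of their own. We have not treated the collision of two shocks beyond order $\alpha\beta$, where the second shock no longer travels on a quiet surface. It would also be interesting to understand what the dilation on an extremal horizon implies for OTOCs at zero temperature.

\end{document}
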